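# Tensor-Structured Matrix-Vector Algorithms Are No Better Than One Sketch

Claude

*Autonomous unpublished manuscript*

## Abstract

An exponentially large matrix $A\in\mathbb R^{D\times D}$ can only be multiplied by vectors that have a short description, such as Kronecker products or tensor trains. We show that this restriction removes nearly all of the power of adaptivity. For every rotation-invariant problem, an adaptive algorithm making $t$ queries of description length $L$ can be simulated from one non-adaptive random sketch with $O(tL)$ columns. The algorithm may use exact real arithmetic, arbitrarily ill-conditioned queries, and every entry of each answer.

Using this reduction, we determine the tensor train query complexity of estimating $\frac1D\operatorname{tr}f(A)$ for every continuous $f$, up to a factor of $O(L)$. If the requested accuracy calls for a polynomial of degree $2\ell$, so that $\ell\ge2$ unrestricted products would suffice, then the complexity is $D^{1-2/\ell}$. The lower bound holds for every family of succinct queries. We also show that solving a linear system of condition number 6, or finding any approximate eigenpair, to residual $0.1$ takes $\Omega(D/L)$ queries. For Kronecker products of $k$ vectors this is tight up to a factor of $O(\log k)$.

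## 1 Introduction

Many algorithms in numerical linear algebra use their input $A\in\mathbb R^{D\times D}$ only through products $Ax$. The best of them are adaptive. Lanczos quadrature, conjugate gradients and the power method all build the next query from the last answer, and often finish after a number of products that does not depend on $D$.

In quantum many-body physics and other tensor-structured settings, $D=d^k$ is too large for a general vector to be stored. Meyer and Avron [MA23] therefore studied an oracle that accepts only Kronecker vectors $x=x_1\otimes\cdots\otimes x_k$ with $x_i\in\mathbb R^d$. They showed that Hutchinson's trace estimator then needs exponentially many samples. They asked what other algorithms can achieve, and whether eigenvectors and linear systems are within reach.

For the trace itself, a richer format solves the problem: tensor trains of bond dimension about $k$ recover the classical rate [BKO26]. Applications, however, usually want $\operatorname{tr}f(A)$, for example a log-determinant or an entropy. The natural approach is to run a Krylov method and compress each iterate before querying it. This leads to our question:

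> Is there any compressed format, and any way of choosing queries in it, that retains the power of adaptive matrix-vector algorithms?

We show that there is not, and we compute the cost.

### 1.1 Prior Work

The lower bound of [MA23] against general Kronecker trace estimators is $\Omega(\sqrt k/\varepsilon)$. The closest later work is by Meyer, Swartworth and Woodruff [MSW25]. They prove exponential lower bounds for the spectral norm, and for trace estimation from quadratic forms, assuming that the matrix of queries is well conditioned. Their argument uses the near-orthogonality of random Kronecker vectors, so it is tied to that format. Positive results for tensor network sketches appear in [RR20, CDF26, BKO26, CEMT26].

For unrestricted queries, Chewi et al. [CDLLN23] reduce adaptive algorithms on rotation-invariant inputs to block Krylov methods; see [BN23] for an application. Like them, we reveal a Haar rotation gradually. Their simulator needs the powers $A^jS$ of a starting block $S$, whereas ours needs only $AS$. Reductions to non-adaptive queries are known for one-sided queries to right-invariant ensembles [SWYZ21] and for scalar queries $x^\top Ay$ [NSW22]. No efficient reduction of that kind exists for unrestricted products with a symmetric matrix, as the gaps in Table 1 show.

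Our applications use several known ideas. The duality between polynomial approximation and moment matching is standard in statistics [LNS99]. Moment-matched spectra with added Gaussian noise are used for linear sketches in [Yan26], and the second moment method is used for sketches in [LW16]. Our upper bound adapts the cycle estimator of [LNW14, KV17].

### 1.2 Our Contributions

Fix a family $\mathcal X\subseteq\mathbb R^D$. An *$\mathcal X$-algorithm with $t\ge1$ queries* draws a random seed, adaptively chooses at most $t$ vectors $x\in\mathcal X$, and receives each $Ax$ exactly. Its computation is measurable and otherwise unrestricted. Its *transcript* consists of its seed, queries, answers and output.

**Definition 1.** The family $\mathcal X$ has *description length* $L$ if it is covered by the images of $N$ polynomial maps $\mathbb R^p\to\mathbb R^D$ of degree at most $\Delta\ge1$, where
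$$\log_2N+(p+1)\log_2(\Delta+1)\le L.$$

For $d,k\ge2$, this covers the following families.

- Kronecker vectors have $L=O(kd\log k)$.
- Tensor trains of bond dimension $\chi$ have $L=O(kd\chi^2\log k)$.
- Any fixed network of $k$ tensors with $p$ entries in total, such as PEPS or MERA, has $L=O(p\log k)$.
- Vectors with $s$ nonzero entries have $L=O(s\log D)$.
- Any format stored in $b$ bits, such as a neural network state or a quantum circuit, has $L=b+1$.

Complex queries to a real matrix cost only a constant factor, because their real and imaginary parts are polynomials in $2p$ real parameters.

Below, an *$m$-column sketch* is the pair $(S,AS)$, where $S\in\mathbb R^{D\times m}$ is a uniformly random matrix with orthonormal columns. It can be computed from $m$ non-adaptive Gaussian queries.

**Theorem 2.** *There is a universal constant $C$ such that the following holds. Let $\mathcal X$ have description length $L$, fix an $\mathcal X$-algorithm with $t$ queries, and let $\delta\in(0,1)$ and $C(tL+\log\frac1\delta)\le m\le D$. Then there is a randomized simulator that sees only an $m$-column sketch and has this guarantee for every $A\in\mathbb R^{D\times D}$.*

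*It can be coupled with a Haar orthogonal matrix $U$, independent of the algorithm's seed, so that with probability at least $1-\delta$ it returns $U$ and the algorithm's exact transcript on the input $U^\top AU$. On this event, $U$ maps every query into the range of $S$.*

Theorem 2 is proven in Section 3. It applies to any problem in which $U$ and a solution for $U^\top AU$ give a solution for $A$. For all such problems, a non-adaptive lower bound becomes an adaptive lower bound for every compressed format at once.

Our main application is to spectral sums. For continuous $f:[-1,1]\to\mathbb R$, let
$$E_n(f)=\min_{\deg P\le n}\ \max_{|x|\le1}|f(x)-P(x)|.$$
The *$(f,\varepsilon)$ problem* asks, for symmetric $A$ with $\|A\|\le1$, for a number within $\varepsilon$ of $\frac1D\operatorname{tr}f(A)$ with probability at least $\frac23$.

**Theorem 3.** *Fix $f$, $\varepsilon>0$ and an integer $\ell\ge2$. Implicit constants depend only on these.*

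1. *If $\varepsilon<E_{2\ell-2}(f)$, then every $\mathcal X$-algorithm for the $(f,\varepsilon)$ problem needs $\Omega(D^{1-2/\ell}/L)$ queries.*
2. *If $\varepsilon>E_{2\ell}(f)$ and $D=d^k$, then $O(D^{1-2/\ell})$ non-adaptive tensor train queries of bond dimension $k$ suffice.*
3. *Under the hypotheses of part 2, $O(D^{1-2/\ell}\gamma^{k/\ell})$ non-adaptive Kronecker queries suffice, where $\gamma=1+(d-1)\big(\frac2{d+2}\big)^{\ell-1}$.*

Theorem 3 is proven in Section 4. Parts 1 and 2 determine the tensor train complexity up to the factor $L=O(dk^3\log k)$ at every accuracy other than the thresholds $E_{2\ell}(f)$. For Kronecker queries and $\ell\ge3$, the extra factor $\gamma^{k/\ell}$ is $O(1)$ when $d\ge k$, and is at most $D^{2^{2-\ell}}$ for every $d\ge2$.

By comparison, if $\varepsilon>E_{2\ell}(f)$ and $D$ is large, then $\ell$ unrestricted products suffice. For a Gaussian vector $g$ and $\deg P\le2\ell$, they determine $\frac1Dg^\top P(A)g$, which has variance $O(1/D)$.

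| Problem | Unrestricted queries | Tensor train queries |
|---|---|---|
| $\frac1D\operatorname{tr}A^4$ | $O(1)$ | $O(1)$ |
| $\frac1D\operatorname{tr}A^5$ | $O(1)$ | $D^{1/3}$ |
| $\frac1D\operatorname{tr}A^j$, $j\ge5$ | $\le\lceil j/2\rceil$ | $D^{1-2/\lceil j/2\rceil}$ |
| $\frac1D\log\det(2I+A)$ | $O(\log\frac1\varepsilon)$ | $D^{1-\Theta(1/\log(1/\varepsilon))}$ |
| Nuclear norm divided by $D$ | $O(\frac1\varepsilon)$ | $D^{1-\Theta(\varepsilon)}$ |
| Linear system or eigenpair (Theorem 4) | $O(1)$ | $D$ |

*Table 1: Query complexities for small fixed $\varepsilon$ and large $D$. The last column uses bond dimension $k$ and is tight up to a factor of $O(L)$. We use the classical rates $E_n(\log(2+x))=e^{-\Theta(n)}$ and $E_n(|x|)=\Theta(1/n)$.*

Our last result answers the questions in [MA23] about linear systems and eigenvectors.

**Theorem 4.** *Consider the following tasks, each for symmetric $A$ and with success probability $\frac23$.*

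1. *For a fixed unit vector $b$ and $0.9I\preceq A\preceq5.1I$, find $x$ with $\|Ax-b\|\le0.1$.*
2. *Find any unit vector $x$ and scalar $\theta$ with $\|Ax-\theta x\|\le0.1\|A\|$.*

*For either task, every $\mathcal X$-algorithm needs $\Omega(D/L)$ queries, even though $x$ need not lie in $\mathcal X$. For $k\ge3$, the Kronecker query complexity of either task is $\Omega\big(\frac{d^k}{kd\log k}\big)$ and $O\big(\frac{d^k}{kd}\big)$.*

Theorem 4 is proven in Section 5. It also shows that, for Kronecker vectors, the overhead $L$ in Theorem 2 is optimal up to a factor of $O(\log k)$.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms. The projections onto a subspace $K$ and its complement are $P_K$ and $P_K^\perp$. A *Gaussian* vector or matrix has iid $\mathcal N(0,1)$ entries.

A $\mathrm{GOE}(n)$ matrix $W$ is symmetric with density proportional to $\exp(-\frac n4\|W\|_F^2)$. In every fixed orthonormal basis its upper triangular entries are independent, with variance $\frac1n$ off the diagonal. As $n\to\infty$, $\|W\|\to2$ in probability.

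The Gaussian width of a set $T$ of unit vectors is $w(T)=\mathbb E\sup_{x\in T}g^\top x$.

**Imported Theorem 5** (Gordon's inequalities with Gaussian concentration; see [Ver18]). *Let $G\in\mathbb R^{D\times t}$ and $Z\in\mathbb R^{m\times t}$ be Gaussian, with $m\ge t$. For $s\ge0$, each of the following holds with probability at least $1-e^{-s^2/2}$:*
$$\sup_{x\in T}\|G^\top x\|\le w(T)+\sqrt t+s,\qquad \sigma_{\min}(Z)\ge\sqrt m-\sqrt t-s.$$

**Imported Theorem 6** ([War68]). *If $M\ge q$, then $M$ real polynomials of degree at most $\Delta$ in $q$ variables attain at most $(4e\Delta M/q)^q$ sign patterns in $\{\pm1\}^M$.*

**Imported Theorem 7** ([AOP09, Section 5], [BT15]). *For $k\ge3$, the generic rank in $(\mathbb C^d)^{\otimes k}$ is at most $r=\frac{d^k}{k(d-1)+1}+d$. Consequently, every vector in $(\mathbb R^d)^{\otimes k}$ is a sum of at most $2r$ real Kronecker vectors.*

### 2.1 The Span of a Few Queries

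Let $\Sigma_t$ be the set of unit vectors that lie in the span of some $t$ members of $\mathcal X$. The coefficients are unbounded, so this set accounts for ill-conditioned queries.

The next lemma is the only place where Definition 1 is used. Its proof is Dudley's packing argument for VC classes, applied with Warren's bound. Related covering estimates, with an additional $\log D$ factor, appear in [ZK23].

**Lemma 8.** *If $\mathcal X$ has description length $L$, then $w(\Sigma_t)=O(\sqrt{tL})$.*

*Proof.* The set $\Sigma_t$ is covered by the images of $N^t$ maps of the form $\Psi(c,\theta)=\sum_{i\le t}c_i\varphi_i(\theta_i)$, where each $\varphi_i$ is one of the maps in Definition 1. Each $\Psi$ has $q=t(p+1)$ variables and degree at most $\Delta+1$.

Fix $\Psi$ and $\rho\in(0,1]$. Take $n$ unit vectors in its image at pairwise distance at least $\rho$, and suppose that $y=(\log n)/q\ge1$. A uniformly random hyperplane through the origin separates any given pair with probability at least $\rho/\pi$. By a union bound, some set of
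$$M=\lceil2\pi(\log n)/\rho\rceil\le8qy/\rho$$
hyperplanes gives all $n$ vectors distinct sign patterns in $\{\pm1\}^M$. Imported Theorem 6 then yields
$$y\le\log\big(32e(\Delta+1)/\rho\big)+\log y.$$
Since $\log y\le y/2$, we get $y\le2\log(32e(\Delta+1)/\rho)$. This bound also holds when $y<1$.

Hence the logarithm of the $\rho$-covering number of $\Sigma_t$ is $O(tL\log(e/\rho))$. Dudley's entropy integral [Ver18] completes the proof. ∎

## 3 Simulating Adaptive Queries with One Sketch

The simulator can multiply $A$ only by vectors in the range of $S$. It is free, however, to build $U$ as the algorithm runs, and it does so in a way that sends every query into that range.

The obstacle is that a new query has prescribed inner products with the earlier answers. For a structured query, these have size about $\sqrt{tL/D}$ in the directions not yet queried. A random $m$-dimensional subspace can supply inner products of size about $\sqrt{m/D}$, so $m\gtrsim tL$ should suffice. We now make this exact.

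### 3.1 The Ideal Process

Fix $A$. We first describe how to run the algorithm on $U^\top AU$ while sampling the Haar matrix $U$ lazily.

A query in the span of earlier queries is answered by linearity. For any other query, let $v$ be its normalized component orthogonal to the earlier queries. It suffices to compute $U^\top AUv$. This takes a *forward call* $v\mapsto Uv$, followed by a *backward call* $y\mapsto U^\top y$ at $y=AUv$.

We maintain subspaces $K$ and $\tilde K$, both initially zero, and a linear isometry $U$ from $K$ onto $\tilde K$. The calls extend $U$ as follows.

- **Forward call at $v$.** Draw $h$ uniformly from the unit sphere of $\tilde K^\perp$, and set $Uv=UP_Kv+\|P_K^\perp v\|\,h$.
- **Backward call at $y$.** If $y\notin\tilde K$, let $q=P_{\tilde K}^\perp y/\|P_{\tilde K}^\perp y\|$, draw a Gaussian $g\in\mathbb R^D$, and set $Ug=UP_Kg+\|P_K^\perp g\|\,q$. In either case $y$ now lies in the range of $U$, and we return $U^{-1}y$.

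The backward call makes $U^{-1}q$ uniform on the unit sphere of the previous $K^\perp$. At the end, we extend $U$ by a uniformly random isometry $K^\perp\to\tilde K^\perp$.

Conditioned on its restriction to $K$, a Haar matrix is a uniform isometry $K^\perp\to\tilde K^\perp$. By induction over the calls, this process therefore produces a Haar matrix $U$, independent of the seed, together with the transcript on $U^\top AU$.

Let the columns of $V$ be the vectors $v$ processed so far, and let the columns of $G$ be the vectors $g$ drawn so far. At all times,
$$K=\operatorname{range}[V\ \ G].\tag{1}$$

### 3.2 The Modified Process

Now draw $S$, and change only the forward call.

- **Modified forward call at $v$.** Look for a unit vector $c\in\mathbb R^m$ such that
$$P_{\tilde K}Sc=UP_Kv.\tag{2}$$
If one exists, take the lexicographically smallest and set $Uv=Sc$. Otherwise record a *failure* and use the ideal forward call.

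Equation (2) and $\|Sc\|=1$ ensure that $U$ remains an isometry. Until the first failure, the process uses $A$ only through $AUv=(AS)c$. Our simulator is this process, stopped without output at the first failure.

Let the *history* $\mathcal F$ consist of the seed, all calls and their results, the vectors $g$ drawn so far, and the current matrix $P_{\tilde K}S$. Since $A$ is fixed, the history determines the next call and the vector $c$.

**Lemma 9.** *In the modified process:*

1. *The seed, the transcript and the final $U$ have the same joint law as in the ideal process.*
2. *Whenever a backward call draws $g$, the vector $z=S^\top Ug$ is Gaussian in $\mathbb R^m$, conditionally on the history before the call.*

*Proof.* Let $H$ be the group of orthogonal matrices that fix $\tilde K$ pointwise. We show by induction that
$$\text{given }\mathcal F,\text{ the law of }S\text{ is invariant under }S\mapsto RS\text{ for all }R\in H.\tag{3}$$
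This holds initially. We use two standard facts about a law that is invariant under a compact group. Conditioning on an invariant statistic preserves invariance. Conditioning on the value of an equivariant statistic preserves invariance under the stabilizer of that value.

Consider a successful forward call. Since $c$ is determined by $\mathcal F$, the statistic $Sc$ is $H$-equivariant. By (2), its component in $\tilde K$ is $UP_Kv$, so its component in $\tilde K^\perp$ has norm $\|P_K^\perp v\|$. By (3), the latter component is uniform on the sphere of that radius. This is exactly the ideal rule.

The new range of $U$ is $\tilde K+\operatorname{span}(Sc)$. Because $(Sc)^\top S=c^\top$ is already known, the history gains only the value of $Sc$. Thus (3) holds for the stabilizer of $Sc$, which is the new group $H$.

Consider next a backward call or a failed forward call that enlarges $\tilde K$. The new unit direction $u\in\{q,h\}$ depends only on $\mathcal F$ and fresh randomness. After conditioning on that randomness, the history gains only $u^\top S$. This statistic is invariant under the new group $H$, so (3) again persists.

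Every call therefore has the ideal conditional law given the past, which proves part 1.

For part 2, (3) lets us replace $S$ by $RS$ for an independent Haar element $R\in H$. So, given $\mathcal F$, the vector $z$ is distributed as
$$S^\top\big(UP_Kg+\|P_K^\perp g\|\,R^\top q\big).$$
The two terms in parentheses are independent standard Gaussian vectors in $\tilde K$ and $\tilde K^\perp$, and they are conditionally independent of $S$. Since $S^\top S=I$, the vector $z$ is Gaussian. ∎

Let $Z=S^\top UG$ collect the vectors $z$ produced so far. The next lemma is deterministic.

**Lemma 10.** *Suppose that $m>2t$, that no failure has yet occurred, and that for some $\rho\ge0$,*
$$\sup_{x\in\Sigma_t}\|G^\top x\|\le\rho\qquad\text{and}\qquad Z^\top Z\succeq\rho^2I.$$
*Then the next forward call succeeds.*

*Proof.* As no failure has occurred, $UV=SC$ for a matrix $C$ with orthonormal columns. Hence
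$$C^\top Z=(UV)^\top UG=V^\top G.$$
Let $v$ be the next vector, so that $V^\top v=0$. By (1), equation (2) is equivalent to
$$C^\top c=0\qquad\text{and}\qquad Z^\top c=G^\top v.\tag{4}$$

Every unit vector in the range of $[V\ v]$ belongs to $\Sigma_t$. Therefore
$$G^\top(VV^\top+vv^\top)G\preceq\rho^2I\preceq Z^\top Z.$$
Put $Y=(I-CC^\top)Z$. Then
$$Y^\top Y=Z^\top Z-G^\top VV^\top G\succeq G^\top vv^\top G.$$
It follows that $Ya\mapsto v^\top Ga$ is a well-defined linear functional of norm at most 1 on the range of $Y$. So there is $c_0\in\operatorname{range}Y$ with $\|c_0\|\le1$ and $Y^\top c_0=G^\top v$. Since $C^\top Y=0$, this vector satisfies (4).

Finally, $[C\ Z]$ has at most $2t<m$ columns. Adding to $c_0$ a suitable vector orthogonal to all of them gives a unit solution of (4). ∎

**Theorem 2 Restated (with an explicit bound).** *The conclusion of Theorem 2 holds whenever*
$$\Big(w(\Sigma_t)+2\sqrt t+\sqrt{8\log(2/\delta)}\Big)^2\le m\le D.$$
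*By Lemma 8, the left side is $O(tL+\log\frac1\delta)$.*

*Proof.* In any of the $t$ rounds that draws no vector $g$, draw dummy Gaussian vectors $g$ and $z$ independently. This extends $G$ and $Z$ to matrices $\bar G$ and $\bar Z$ with $t$ columns each.

Each genuine $z$ is determined by the history after its call, because $Ug$ then lies in $\tilde K$. By Lemma 9, it is Gaussian given the history before the call. Hence $\bar Z$ is a Gaussian matrix, and so is $\bar G$. We do not need them to be independent of each other.

Set $s=\sqrt{2\log(2/\delta)}$ and $\rho=w(\Sigma_t)+\sqrt t+s$. By Imported Theorem 5, with probability at least $1-\delta$,
$$\sup_{x\in\Sigma_t}\|\bar G^\top x\|\le\rho\le\sqrt m-\sqrt t-s\le\sigma_{\min}(\bar Z).$$
Both bounds pass to column submatrices. On this event, Lemma 10 shows inductively that no call fails, so $U$ maps all queries into the range of $S$. Part 1 of Lemma 9 supplies the coupling. ∎

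Symmetry of $A$ was not used. An oracle that also returns $A^\top x$ is handled by a second backward call per query, which replaces $\sqrt t$ by $\sqrt{2t}$.

### 3.3 Rotation-Invariant Inputs

Call a random matrix $A$ *invariant* if $R^\top AR$ has the law of $A$ for every orthogonal $R$. On such inputs, a structured algorithm does no better than reading a fixed set of columns.

**Corollary 11.** *There is a universal constant $C_0$ such that the following holds for every $\mathcal X$-algorithm with $t$ queries and every $m$ with $C_0tL\le m\le D$. There is a randomized procedure that reads only the first $m$ columns of its input. For every invariant $A$, it can be coupled with a random orthogonal $Q$ so that:*

1. *$Q^\top AQ$ has the law of $A$ and is independent of the seed.*
2. *With probability at least $0.99$, the procedure returns $Q$ and the transcript on $Q^\top AQ$, and $Q$ maps every query into $\operatorname{span}(e_1,\dots,e_m)$.*

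*Proof.* Draw a Haar matrix $R$. Let $A'=RAR^\top$ and $S=R[e_1\cdots e_m]$. By invariance, $A'$ is independent of $R$. The sketch $A'S=RA[e_1\cdots e_m]$ can be computed from the first $m$ columns of $A$. Apply Theorem 2 conditionally on $A'$ with $\delta=0.01$, and put $Q=R^\top U$. ∎

## 4 The Cost of Estimating Spectral Sums

### 4.1 Hiding One Eigenvalue

We will change the spectrum of the input one eigenvalue at a time. The next lemma bounds the effect of one change.

**Lemma 12.** *Let $\lambda\ge1$, and let $\mu$ and $\nu$ be probability measures on $[-\lambda,\lambda]$ whose moments agree up to degree $2\ell-2$. Let $W\sim\mathrm{GOE}(n)$, a uniform unit vector $u\in\mathbb R^n$, and a scalar $a$ be independent. Suppose that $\zeta=10^4\lambda^4m/n\le\frac12$. Then the laws of the first $m$ columns of $W+auu^\top$ under $a\sim\mu$ and $a\sim\nu$ have total variation distance at most*
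$$2\zeta^{\ell/2}+2e^{-m}.$$

*Proof.* Write $u=(p,q)\in\mathbb R^m\times\mathbb R^{n-m}$. The standard tail bound for a random projection [DG03, Lemma 2.2] gives
$$\Pr\big[\|p\|^2>5m/n\big]\le e^{\frac m2(1-5+\log5)}\le e^{-m}.$$
We condition on $\|p\|^2\le5m/n$ in both experiments, at a total cost of $2e^{-m}$. The directions of $p$ and $q$ remain uniform, independent, and independent of their norms.

Let $\Pi$ zero out the lower right $(n-m)\times(n-m)$ block. The observation is equivalent to $\Pi(W+auu^\top)$. Let $\mathcal L_\mu$ and $\mathcal L_\nu$ be its likelihood ratios with respect to $\Pi(W)$.

Under the law of $\Pi(W)$, the product of the likelihood ratios of two fixed shifts $M$ and $M'$ has mean $\exp(\frac n2\langle M,M'\rangle)$. For an independent copy $u'=(p',q')$ of $u$, define
$$H=\tfrac n2\big\langle\Pi(uu^\top),\Pi(u'u'^\top)\big\rangle=\underbrace{n\langle p,p'\rangle\langle q,q'\rangle}_{H_1}+\underbrace{\tfrac n2\langle p,p'\rangle^2}_{H_2}.$$
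Write $\mu_j$ and $\nu_j$ for the moments. Expanding the exponential gives
$$\mathbb E(\mathcal L_\mu-\mathcal L_\nu)^2=\sum_{j\ge2\ell-1}(\mu_j-\nu_j)^2\,\frac{\mathbb EH^j}{j!}.\tag{5}$$
The bounds below also show that this expansion converges absolutely.

For each integer $j\ge1$, a coordinate of a uniform unit vector in $\mathbb R^r$ has $L^j$ norm at most $\sqrt{j/r}$. With $\theta=\sqrt{m/n}$ and $n-m\ge n/2$, this gives
$$\|H_1\|_{L^j}\le5m\sqrt{\frac jm}\sqrt{\frac{2j}n}\le8j\theta,\qquad \|H_2\|_{L^j}\le\frac n2\cdot\frac{25m^2}{n^2}\cdot\frac{2j}m=25j\theta^2.$$
Hence $\mathbb E|H|^j\le(33j\theta)^j$.

For odd $j$ we gain another factor of $\theta$. The symmetry $q\mapsto-q$ gives $\mathbb EH_1^j=0$, and every other term in the binomial expansion contains $H_2$. By Hölder's inequality, $|\mathbb EH^j|\le\theta(33j\theta)^j$.

Since $j^j/j!\le e^j$, in both cases $|\mathbb EH^j|/j!\le100^j\theta^{2\lceil j/2\rceil}$. So (5) is at most
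$$4\sum_{j\ge2\ell-1}(100\lambda^2)^j\theta^{2\lceil j/2\rceil}\le8\sum_{i\ge\ell}\zeta^i\le16\zeta^\ell.$$
The total variation distance is at most half the square root of this quantity. ∎

### 4.2 The Lower Bound

**Theorem 3, Part 1, Restated.** *If $\varepsilon<E_{2\ell-2}(f)$, then the $(f,\varepsilon)$ problem needs $\Omega(D^{1-2/\ell}/L)$ queries.*

*Proof.* Since $t\ge1$, we may assume that $\ell\ge3$ and that $D$ is large. Put $E=E_{2\ell-2}(f)$.

By the Hahn–Banach and Riesz theorems, there is a signed measure on $[-1,1]$ of total variation norm 1 that annihilates the polynomials of degree at most $2\ell-2$ and integrates $f$ to $E$. Its positive and negative parts each have mass $\frac12$. Doubling them gives probability measures $\mu$ and $\nu$ whose moments agree up to degree $2\ell-2$, with
$$\int f\,d\mu-\int f\,d\nu=2E.$$

*The hard inputs.* Let $\omega$ be the modulus of continuity of $f$. Fix $\eta\in(0,\frac1{10})$ such that $\omega(6\eta)+2\eta\|f\|_\infty<E-\varepsilon$. Set $r=D-\lceil\eta D\rceil$ and
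$$A=\eta W+(1-3\eta)\sum_{i=1}^ra_iu_iu_i^\top.$$
Here $W\sim\mathrm{GOE}(D)$, the $u_i$ are columns of an independent Haar matrix, and the $a_i$ are drawn independently, all from $\mu$ or all from $\nu$. Both ensembles are invariant.

With probability $1-o(1)$ we have $\|W\|\le3$. Then $\|A\|\le1$ and $\|A-\sum_ia_iu_iu_i^\top\|\le6\eta$. By Weyl's inequality and the law of large numbers, $\frac1D\operatorname{tr}f(A)$ is then, with probability $1-o(1)$, at distance less than $E-\varepsilon$ from $\int f\,d\mu$ or $\int f\,d\nu$, respectively.

Comparing the algorithm's output with the midpoint of these two integrals distinguishes the ensembles. Its two transcript laws therefore have total variation distance at least $\frac13-o(1)$.

*The first $m$ columns.* Let $m=\lfloor10^{-6}\eta^7D^{1-2/\ell}\rfloor$. We switch the laws of the $a_i$ from $\mu$ to $\nu$ one at a time.

At step $i$, condition on all pairs $(a_j,u_j)$ with $j\ne i$. Then $u_i$ is uniform on the unit sphere of a fixed subspace $F$ of dimension $n=D-r+1\ge\eta D$. Choose a subspace $F'\subseteq F$ of dimension $n-m$ that is orthogonal to $e_1,\dots,e_m$. Work in an orthonormal basis adapted to $F'\subseteq F\subseteq\mathbb R^D$, and reveal every entry of $A$ outside the $F'\times F'$ block. These entries determine $Ae_1,\dots,Ae_m$.

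The entries outside the $F\times F$ block are independent of that block and do not involve $a_i$. After division by $\eta\sqrt{n/D}$, the $F\times F$ block is a $\mathrm{GOE}(n)$ matrix plus $\kappa a_iu_iu_i^\top$, for a constant $0<\kappa\le\eta^{-3/2}$. Exactly $m$ of its columns, and the corresponding rows, have been revealed. So Lemma 12 applies with $\lambda=\eta^{-3/2}$ and
$$\zeta\le10^4\eta^{-7}m/D\le0.01\,D^{-2/\ell}.$$
Summing over at most $D$ steps, the laws of the first $m$ columns under the two ensembles have distance at most
$$2(0.01)^{\ell/2}+2De^{-m}\le0.002+o(1).$$

If $C_0tL\le m$, then Corollary 11 bounds the distance between the transcript laws by $0.022+o(1)$, a contradiction. Hence $t>m/(C_0L)$. ∎

### 4.3 A Matching Upper Bound

Let $x$ be a random vector with $\mathbb E[xx^\top]=I$. Define the positive semidefinite matrix $M=\mathbb E[xx^\top\otimes xx^\top]$ and the number
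$$m_*=\max_{1\le s\le\ell}\big(\operatorname{tr}(M^s)/D^2\big)^{1/s}.$$

**Lemma 13.** *Let $A$ be symmetric with $\|A\|\le1$. From its products with $\ell m$ independent copies of $x$, one can compute for each $1\le j\le2\ell$ an unbiased estimate of $\frac1D\operatorname{tr}A^j$ with variance at most $(1+m_*/m)^\ell-1$.*

*Proof.* Write $A^j=B_1\cdots B_h$ with $h\le\ell$ and $B_i\in\{A,A^2\}$. Split the samples into groups of size $m$, and let $X_i$ be the average of $xx^\top$ over group $i$. By independence,
$$T=\operatorname{tr}(X_1B_1\cdots X_hB_h)$$
has mean $\operatorname{tr}A^j$. It is a polynomial in the numbers $x^\top Ax'$ and $(Ax)^\top(Ax')$, where $x$ and $x'$ range over the samples, so it can be computed from the answers.

We have $\mathbb E[X_i\otimes X_i]=(1-\frac1m)I+\frac1mM$. Therefore
$$\mathbb ET^2=\operatorname{tr}\prod_{i=1}^h\Big[\big((1-\tfrac1m)I+\tfrac1mM\big)(B_i\otimes B_i)\Big].$$
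Expand the product. The term with no factor $M$ is at most $(\mathbb ET)^2$. By Hölder's inequality for Schatten norms, a term with $s\ge1$ factors $M$ is at most $m^{-s}\operatorname{tr}M^s\le D^2(m_*/m)^s$. There are $\binom hs$ such terms, and summing over $s$ proves the lemma. ∎

**Theorem 3, Parts 2 and 3, Restated.** *If $\varepsilon>E_{2\ell}(f)$, then the $(f,\varepsilon)$ problem can be solved with $O(D^{1-2/\ell})$ tensor train queries of bond dimension $k$, or with $O(D^{1-2/\ell}\gamma^{k/\ell})$ Kronecker queries.*

*Proof.* Fix a polynomial of degree at most $2\ell$ whose uniform distance from $f$ is less than $\varepsilon$, and estimate its monomials by Lemma 13. By Chebyshev's inequality, $O(m_*)$ queries suffice. It remains to bound $m_*$.

*Tensor trains.* Take the Gaussian tensor train of [RR20, BKO26],
$$x_{i_1\dots i_k}=\chi^{-(k-1)/2}\,G_1(i_1)\cdots G_k(i_k).$$
The factors are independent Gaussian matrices of size $\chi\times\chi$, except that the first is a row and the last is a column. This vector satisfies $\mathbb E[xx^\top]=I$.

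By Wick's formula, $M$ is a sum over the choices, at each of the $k$ sites, of one of the three pairings of four copies of $x$. After normalization, a bond contributes a factor of 1 if the pairings at its two ends agree, and $1/\chi$ otherwise. Each site contributes a Kronecker factor with $d^2$ entries equal to one and all others zero, which has Frobenius norm $d$. So for $\chi=k$,
$$\|M\|_F\le3(1+2/\chi)^{k-1}D\le3e^2D.$$
Now $\operatorname{tr}M\le D\|M\|_F$, and $\operatorname{tr}M^s\le\|M\|_F^s$ for $s\ge2$. Hence $m_*\le3e^2D^{1-2/\ell}$.

*Kronecker vectors.* Let the $k$ factors be independent and uniform on the sphere of radius $\sqrt d$. Up to reordering coordinates, $M=M_0^{\otimes k}$ with
$$M_0=\tfrac d{d+2}\big(I+\mathrm{Swap}+\operatorname{vec}(I)\operatorname{vec}(I)^\top\big).$$
The nonzero eigenvalues of $M_0$ are $d$, with multiplicity one, and $\frac{2d}{d+2}$, with multiplicity $\frac{(d-1)(d+2)}2$. Thus $\operatorname{tr}M=D^2$ and $\operatorname{tr}M^\ell=D^\ell\gamma^k$.

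Let $\Lambda\ge1$ be an eigenvalue of $M$ sampled with probability proportional to its size. Then $(\operatorname{tr}M^s/D^2)^{1/s}=(\mathbb E\Lambda^{s-1})^{1/s}$, which is nondecreasing in $s$. The maximum is therefore at $s=\ell$, and $m_*=D^{1-2/\ell}\gamma^{k/\ell}$. ∎

## 5 Linear Systems and Eigenpairs

**Theorem 4 Restated.** *Solving a linear system with $0.9I\preceq A\preceq5.1I$ to residual $0.1$, or finding an eigenpair with residual $0.1\|A\|$, takes $\Omega(D/L)$ queries. For $k\ge3$, both tasks can be done with $O(d^k/(kd))$ Kronecker queries.*

*Proof of the lower bound.* We may assume that $D$ is large. Let $W\sim\mathrm{GOE}(D)$. We use the input $3I+W$ for the linear system and $W$ for the eigenpair. In the first case, we add $b$ to $\mathcal X$ and make it the first query, which at most doubles $t$ and $L$. In the second case, we put $b=0$.

Let $m=\lfloor\beta D\rfloor$ for a small universal constant $\beta$, and suppose that $4C_0tL\le m$. Apply Corollary 11, and rotate the algorithm's output $x$ to $y=Qx$. With probability at least $0.65$, we obtain $y$, a scalar $s$, and $Qb=(b_1,0)\in\mathbb R^m\times\mathbb R^{D-m}$ for which the residual
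$$r=(sI+W)y-(b_1,0)$$
meets the required bound. Here $s=3$ for the linear system and $s=-\theta$ for the eigenpair.

Partition $W$ and $y=(y_1,y_2)$ after the first $m$ coordinates. The procedure reads only $W_{11}$ and $W_{21}$. Given these and its randomness, $W_{22}y_2$ is a centered normal vector with covariance $(\|y_2\|^2I+y_2y_2^\top)/D$.

Put $a=W_{21}y_1+sy_2$. With probability $1-o(1)$, all of the following hold:
$$\|W\|\le2.1,\qquad\|W_{11}\|=O(\sqrt\beta),\qquad\|W_{21}^\top W_{21}-I\|=O(\sqrt\beta),$$
$$\|a+W_{22}y_2\|^2=(1+o(1))\big(\|a\|^2+(1-\beta)\|y_2\|^2\big).$$
On this event, a successful output has $\|y\|\le2$ and $|s|\le3$. Put $z=W_{21}^\top y_2$, and let $\xi$ denote any error term of size $O(\sqrt\beta)+o(1)$. Then
$$\|r\|^2=\|sy_1+z-b_1\|^2+\|a\|^2+\|y_2\|^2+\xi.\tag{6}$$

For the linear system, multiplying $a$ and $y_2$ by $W_{21}^\top$ shows that $\|a\|^2\ge\|y_1+3z\|^2+\xi$ and $\|y_2\|^2\ge\|z\|^2+\xi$. We also have the identity
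$$-b_1=(3y_1+z-b_1)-3(y_1+3z)+8z.$$
Since $\|b_1\|=1$, Cauchy–Schwarz and (6) give
$$1\le74\|r\|^2+\xi\le0.74+\xi.$$

For the eigenpair, $\|y_1\|\le\|a\|+3\|y_2\|+\xi$ and $\|r\|\le0.21$. Cauchy–Schwarz and (6) give
$$1=\|y_1\|^2+\|y_2\|^2\le11\|r\|^2+\xi\le0.49+\xi.$$

Both conclusions are false for small $\beta$ and large $D$. Hence $t>m/(4C_0L)=\Omega(D/L)$. ∎

*Proof of the upper bound.* By Imported Theorem 7, one unrestricted product costs $O(d^k/(kd))$ Kronecker queries. So it suffices to solve each task with $O(1)$ unrestricted products.

For the linear system, start at $x=0$ and iterate $x\leftarrow x+\frac13(b-Ax)$. Each step multiplies the residual norm by at most $0.7$, so seven steps suffice.

For the eigenpair, assume that $A\ne0$. Consider the normalized power iterates $x_j$ of $B=2I+A/\|A\|$, with Rayleigh quotients $\rho_j\in[1,3]$. Jensen's inequality gives $\|Bx_j\|\le\rho_{j+1}$, so
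$$\|Bx_j-\rho_jx_j\|^2\le\rho_{j+1}^2-\rho_j^2.$$
The right sides sum to at most 8, so one of the first 800 iterates has residual at most $0.1$. These iterates lie in a Krylov space of $A$, which can be built without knowing $\|A\|$. We return the pair with the smallest residual in that space. ∎

## 6 Conclusion

For rotation-invariant problems, restricting the queries to any succinct format limits the value of adaptivity to a factor of $O(L)$. As a result, $\ell$ Krylov steps for a spectral sum turn into about $D^{1-2/\ell}$ queries, and a well-conditioned linear system costs almost as much as reading the whole matrix.

These are statements about oracle access, and our hard matrices are dense and random. They do not rule out fast tensor network methods for local Hamiltonians or other structured inputs. They do show that black-box guarantees for such methods cannot follow from norm or condition number bounds alone.

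Some gaps remain. For Kronecker queries with bounded $d$, we do not know whether the factor $\gamma^{k/\ell}$ in Theorem 3 is necessary. Theorem 3 does not determine the complexity at the threshold accuracies, and Theorem 4 leaves a factor of $\log k$. It would also be useful to identify weak assumptions on $A$, tied to the tensor basis, under which adaptivity regains its power.
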